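# A short proof that the Krichever–Novikov KZ connection is projectively flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier and Sheinman proved that their higher-genus Knizhnik–Zamolodchikov connection is well defined and projectively flat on conformal blocks. We give a short proof, which includes the Sugawara relations it uses. We apply to the Sugawara operators only linear maps that kill the identity. Normal ordering then disappears and every sum is finite. The original hypotheses of genericity, irreducibility and finite rank are not needed.

## 1. Known proofs and what is new

Let $V$ be a family of modules over the affine Krichever–Novikov (KN) algebras of curves with marked points $P_1,\dots,P_N,P_\infty$. The main theorem of [SS] (Theorem 4.8, with Proposition 4.4) says that
$$\nabla_X=\partial_X+T(e_X)$$
is a projectively flat connection on the bundle $V/\mathfrak g^rV$ of conformal blocks. Here $T$ is the Sugawara representation, $e_X$ is a vector field representing the deformation $X$, and $\mathfrak g^r$ is the algebra of currents vanishing at $P_\infty$.

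The proof in [SS] (see also [Sh]) uses the higher-genus Sugawara theorem of [SS98], a completion of $V$, Schur's lemma, and a bracket formula for Kodaira–Spencer cocycles from [TUY].

For ordinary conformal blocks the theorem is due to Tsuchiya, Ueno and Yamada [TUY]. Its proofs combine the Sugawara commutation relations with a *Ward identity*: for a global vector field $e$, the operator $T(e)$ is a scalar on coinvariants.

- [TUY] uses correlation functions, regularized by a bidifferential with a double pole on the diagonal.
- Bakalov and Kirillov [BK, Ch. 7], following Beilinson–Feigin–Mazur, use finite-dimensionality of the blocks and simplicity of a Lie algebra of vector fields.
- For vertex algebra versions, see [FBZ] and the recent accounts [D, G].
- The simplest proof I know is Looijenga's [L1, L2]. He works in completed enveloping algebras. In [L1] he quotes the Sugawara relations from [KR], and proves the Ward identity (Proposition 3.1 there) by a closure argument followed by the reordering of an infinite series.

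**What is new.** We keep the plan of [TUY] and, like Looijenga, derive the Ward identity from residue duality. The new ingredient is Lemma 1: after any finitely supported linear map that kills the identity, $T(e)$ becomes the contraction of two symmetric bilinear forms of finite rank. Nothing is lost in this way, since an operator of which every vector is an eigenvector is a scalar.

This one lemma gives the comparison of the KN and ordinary Sugawara operators, both Sugawara relations, and the Ward identity, each in a few lines. We need no completed enveloping algebra, regularizing bidifferential, Virasoro cocycle or Schur lemma. The only outside inputs to the proof are Serre vanishing, Serre duality and the residue theorem.

Section 2 states the theorem and Section 3 proves it. Section 4 checks the hypotheses for the fermion modules of [SS]. Section 5 contains complements.

## 2. The theorem

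### Curves

Let $\pi:\Sigma\to S$ be a holomorphic family of compact connected Riemann surfaces over a complex manifold. Let $P_1,\dots,P_N,P_\infty$ ($N\ge1$) be disjoint sections, with fibre coordinates $z_1,\dots,z_N,z_\infty$ centred on them. Put $P=P_1+\dots+P_N$.

The theorem is local on $S$, so we work with germs at a point of $S$. Let $R$ be the ring of germs of holomorphic functions there. A *scalar* is multiplication by an element of $R$. Put
$$K=\prod_{i=1}^N R((z_i)),\qquad K_m=\prod_{i=1}^N z_i^mR[[z_i]].$$
Write $K\,dz$ and $K\partial_z$ for the corresponding forms and vector fields. Write $\operatorname{Res}$ for the sum of the residues at $P_1,\dots,P_N$.

Let $\mathcal A\subset K$ be the KN algebra of meromorphic functions with poles only on $P$ and $P_\infty$. Let $\mathcal A^r\subset\mathcal A$ consist of those vanishing on $P_\infty$.

For a vector field $X$ on $S$, let $\partial_X$ differentiate the coefficients of Laurent series. A *lift* of $X$ is a meromorphic vector field $D$ on $\Sigma$ that projects to $X$, has poles only on $P$, and satisfies $Dz_\infty=O(z_\infty^2)$. Near $P$ it has the form
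$$D=\partial_X+e,\qquad e\in K\partial_z .$$
Directly from the definition, $D\mathcal A^r\subset\mathcal A^r$, and the bracket of lifts of $X$ and $Y$ is a lift of $[X,Y]$. The lifts of $0$ are vertical and vanish to second order on $P_\infty$.

We use two standard facts. Here $\Theta$ and $\Omega$ are the relative tangent and cotangent bundles.

**(A) Serre vanishing.** Lifts exist, and $\mathcal A\to K/K_m$ is onto. The obstructions lie in $\mathbf R^1\pi_*\Theta(lP-2P_\infty)$ and $\mathbf R^1\pi_*\mathcal O(lP_\infty-mP)$, which vanish for $l\gg0$.

**(B) Serre duality.** For $m\ge0$, the module $K/(\mathcal A^r+K_m)=\mathbf R^1\pi_*\mathcal O(-mP-P_\infty)$ is free of finite rank. Its linear forms are the maps $f\mapsto\operatorname{Res}(f\eta)$ with $\eta\in\pi_*\Omega(mP+P_\infty)$.

### Modules

Let $\mathfrak g$ be a reductive Lie algebra with an invariant symmetric form $\kappa$, into which we absorb the level. Assume the level is non-critical: the form $\beta=\kappa+\frac12\mathrm{Kil}$ is nondegenerate, where $\mathrm{Kil}$ is the Killing form.

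Let $V$ be a free $R$-module with a chosen basis, and let $\partial_X$ differentiate coefficients in that basis. Suppose $\mathfrak g\otimes\mathcal A$ acts $R$-linearly on $V$ by operators $x(f)$ satisfying
$$[x(f),y(h)]=[x,y](fh)+\kappa(x,y)\operatorname{Res}(h\,df).\tag{1}$$
Assume $V$ is *admissible*: each vector is killed by $\mathfrak g\otimes(\mathcal A\cap K_m)$ for some $m$. By (A), the operators $x(f)$ and relation (1) then extend by continuity to all of $K$. As in [SS], we require
$$[\partial_X,x(f)]=x(\partial_Xf).\tag{2}$$
The module of conformal blocks is $C=V/\mathfrak g^rV$, where $\mathfrak g^r=\mathfrak g\otimes\mathcal A^r$.

### Sugawara operators

Let $u_a,u^a$ be $\beta$-dual bases of $\mathfrak g$, and put
$$q(f,h)=-\tfrac12\sum_a u_a(f)\,u^a(h).$$
The tensor $\sum u_a\otimes u^a$ is symmetric and invariant, and
$$\sum_a[u_a,u^a]=0,\qquad \sum_a\big([u_a,[u^a,x]]+2\kappa(u^a,x)u_a\big)=2x.\tag{3}$$
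To check the second identity, pair its left side with $y$ under $\beta$. The result is $\mathrm{Kil}(x,y)+2\kappa(x,y)$.

A *dual system* consists of elements $A_\nu\in K_n$ and $\omega^\nu\in K_{-n-1}dz$, indexed by $\nu=(n,i)\in\mathbb Z\times\{1,\dots,N\}$, with $\operatorname{Res}(A_\mu\omega^\nu)=\delta_\mu^\nu$. The KN bases are one example. The monomials $z_i^n$, $z_i^{-n-1}dz_i$ are another. For $e\in K\partial_z$ put
$$T(e)=\sum_{\mu,\nu}\operatorname{Res}(e\,\omega^\mu\omega^\nu)\;{:}q(A_\mu,A_\nu){:}\tag{4}$$
The colons place the argument of larger degree $n$ second, so the sum is finite on each vector. Any other ordering with this property will do.

For a lift $D=\partial_X+e$, define $\nabla_D=\partial_X+T(e)$.

**Theorem.** *Suppose $C$ is a free $R$-module, of any rank. Then:*

1. *Each $\nabla_D$ descends to $C$, and $\nabla_D(rc)=(Xr)c+r\nabla_Dc$ for $r\in R$, $c\in C$.*
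2. *Two lifts of the same $X$ give operators on $C$ that differ by a scalar.*
3. *If $D,D',D''$ are any lifts of $X,Y,[X,Y]$, then $[\nabla_D,\nabla_{D'}]-\nabla_{D''}$ is a scalar on $C$.*

*Thus $\nabla$ is a projectively flat connection on $C$.*

That $C$ is a vector bundle is a standing hypothesis in [SS, §4.2]. We remove it in Section 5.

### Comparison with the statement in [SS]

There, $S$ is an open set in the moduli space of pointed curves with 1-jets of coordinates, and $T$ is (4) in the KN bases. Our sign in (1) is that of [SS98].

The family is obtained from a fixed curve by regluing a disc around $P_\infty$, and $\partial_X$ is differentiation in the product family outside the disc. If the $z_i$ are taken from the fixed curve, this is our $\partial_X$.

On the gluing annulus, $\partial_X=\tilde\partial_X-\rho(X)$. Here $\tilde\partial_X$ is differentiation at fixed $z_\infty$, and $\rho(X)$ is the Kodaira–Spencer cocycle. A "pull-back" of $X$ is a KN vector field $e_X=\rho(X)+\xi$, where $\xi\in\mathcal L_-^{(1)}$ vanishes to second order on $P_\infty$. So $D=\partial_X+e_X$ extends over the disc as $\tilde\partial_X+\xi$. It is therefore a lift, and $\nabla_D$ is the operator $\nabla_X$ of [SS].

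## 3. Proof

We use the following fact of linear algebra.

**(E)** *If an endomorphism $M$ of a free $R$-module satisfies $Mv\in Rv$ for all $v$, then $M$ is a scalar.*

To see this, apply the hypothesis to basis vectors and to sums of two of them.

A **test** is an $R$-linear map $\phi$ from $\operatorname{End}_RV$ to some $R$-module such that $\phi(\mathrm{id})=0$ and $\phi(M)$ depends only on the values of $M$ on a fixed finite set of vectors. An example is
$$\phi_v(M)=Mv \bmod Rv .$$
By (E), an operator killed by every $\phi_v$ is a scalar.

**Lemma 1.** *Let $\phi$ be a test and put $b(f,h)=\phi(q(f,h))$. Then $b$ is symmetric, and for $m\gg0$ it vanishes when either argument lies in $K_m$. Moreover*
$$\phi(T(e))=\sum_{\mu,\nu}\operatorname{Res}(e\,\omega^\mu\omega^\nu)\,b(A_\mu,A_\nu).\tag{5}$$
*This sum is finite and does not depend on the dual system.*

*Proof.* By (1) and (3), $q(f,h)-q(h,f)$ is a scalar, so $b$ is symmetric. By admissibility, $b(f,h)=0$ for $h\in K_m$ with $m$ large, and hence also for $f\in K_m$. On finitely many vectors (4) is a finite sum, so we may apply $\phi$ term by term. By symmetry we may then drop the colons, which gives (5).

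Choose $l<m$ with $e\in K_{l+m}\partial_z$. Only degrees $l\le n<m$ contribute to (5). So (5) is the contraction, written in dual bases, of the form $b$ on $K_l/K_m$ with the form $\operatorname{Res}(e\,\omega\omega')$ on the dual module $K_{-m}dz/K_{-l}dz$. A contraction does not depend on the bases. ∎

By (E), changing the dual system or the ordering changes $T(e)$ by a scalar. This does not affect the theorem, so **from now on we use monomials**. For $z=z_i$ and $\ell_n=z^{n+1}\partial_z$, formula (5) reads
$$\phi(T(\ell_n))=\sum_j b(z^j,z^{n-j}).\tag{6}$$

The next lemma is the classical Sugawara calculation [KR, Lecture 10]. With (6) it needs no cutoff, and the central term never has to be computed.

**Lemma 2.** *For $e,e'\in K\partial_z$ and $f\in K$:*

- (a) $[T(e),x(f)]=x(e.f)$;
- (b) $[T(e'),T(e)]-T([e',e])$ *is a scalar;*
- (c) $[\partial_X,T(e)]=T(\partial_Xe)$.

*Proof.* On a fixed vector, each term in (a) and (b) is $R$-linear in either argument. It vanishes when that argument has high order and the other is fixed. So it suffices to treat monomials. These may be taken at the same point, since operators at different points commute.

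(a) Write $y_j=y(z^j)$. Write $u,u'$ for $u_a,u^a$, with summation over $a$ understood. Fix $v\in V$ and put $w_j=u_j\,[u',x]_{n+k-j}\,v$. Relation (1) and the invariance identity $[u,x]\otimes u'=-u\otimes[u',x]$ give
$$[u_ju'_{n-j},x_k]\,v=w_j-w_{j+k}-k(\delta_{j,n+k}+\delta_{j,-k})\,\kappa(u',x)\,u_{n+k}v .$$
For $j\ll0$ we have $w_j=0$. For $j\gg0$ we have $u_jv=0$, so $w_j=[u,[u',x]]_{n+k}v$. There is no central term here, because $\kappa(u,[u',x])=\kappa([u,u'],x)=0$.

Now apply (6) to the test $M\mapsto[M,x_k]v$. The sum telescopes, and (3) gives
$$[T(\ell_n),x_k]v=\tfrac k2\big([u,[u',x]]+2\kappa(u',x)u\big)_{n+k}v=k\,x_{n+k}v .$$

(b) Let $b=\phi_v\circ q$. Apply (6) to the test $M\mapsto\phi_v([T(\ell_k),M])$ and use (a):
$$\begin{aligned}
\phi_v([T(\ell_k),T(\ell_n)])&=\sum_j\big(j\,b(z^{j+k},z^{n-j})+(n-j)\,b(z^j,z^{n+k-j})\big)\\
&=(n-k)\sum_j b(z^j,z^{n+k-j})=\phi_v(T([\ell_k,\ell_n])).
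\end{aligned}$$
Now use (E).

(c) By (2), $\partial_X$ commutes with every $x(z_i^j)$, hence with every $T(\ell_n)$. So it differentiates only the Laurent coefficients of $e$. ∎

**Lemma 3 (Ward identity).** *If $e$ is a lift of $0$, then $T(e)v\in Rv+\mathfrak g^rV$ for every $v\in V$.*

*Proof.* Take the test $\phi(M)=Mv \bmod (Rv+\mathfrak g^rV)$. Clearly $b(f,h)=0$ for $f\in\mathcal A^r$. By Lemma 1, $b$ is therefore a bilinear map on $K/(\mathcal A^r+K_m)$. By (B), it is a finite sum
$$b(f,h)=\sum_k\operatorname{Res}(f\eta_k)\operatorname{Res}(h\eta'_k)\,c_k,\qquad \eta_k,\eta_k'\in\pi_*\Omega(mP+P_\infty),$$
with $c_k$ in the target of $\phi$. Since $\sum_\nu\operatorname{Res}(A_\nu\eta)\,\omega^\nu$ is the Laurent expansion of $\eta$, formula (5) becomes
$$\phi(T(e))=\sum_k\operatorname{Res}(e\,\eta_k\eta'_k)\,c_k .$$
At $P_\infty$ the double zero of $e$ cancels the simple poles of $\eta_k$ and $\eta_k'$. So the 1-form $e\,\eta_k\eta_k'$ has poles only on $P$, and each term vanishes by the residue theorem. ∎

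**Proof of the theorem.**

1. By (2) and Lemma 2(a), $[\nabla_D,x(f)]=x(Df)$. Since $D\mathcal A^r\subset\mathcal A^r$, the operator $\nabla_D$ preserves $\mathfrak g^rV$. The Leibniz rule holds because $T(e)$ is $R$-linear.

2. The two operators differ by $T(e)$, where $e$ is a lift of $0$. By Lemma 3 and (E), this is a scalar on $C$.

3. Let $D=\partial_X+e$ and $D'=\partial_Y+e'$. By Lemma 2(b,c), up to a scalar,
$$[\nabla_D,\nabla_{D'}]=\partial_{[X,Y]}+T\big(\partial_Xe'-\partial_Ye+[e,e']\big)=\nabla_{[D,D']}.$$
Both $[D,D']$ and $D''$ are lifts of $[X,Y]$, so part 2 finishes the proof. ∎

## 4. The fermion modules

For general modules, (2) is a hypothesis in [SS]. For fermion modules it is their Lemma 4.5, so we verify it independently.

Let $F$ be a family of bundles of rank $k$, and let $(\tau,V_\tau)$ be a finite-dimensional representation of $\mathfrak g$. Trivialize $F$ near $P$ and put
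$$H=K\otimes\mathbb C^k\otimes V_\tau,\qquad H_n=K_n\otimes\mathbb C^k\otimes V_\tau .$$
The fermion module is a fixed-charge part of the space of semi-infinite wedges of KN sections of $F\otimes V_\tau$. The KN sections of degree $n$ form a basis of $H_n/H_{n+1}$, and so do the Laurent monomials of degree $n$.

For any basis with this property, the wedge space is $\varinjlim_n\bigwedge(H/H_n)$. The transition maps are exterior multiplication by generators of $\det(H_n/H_{n+1})$. Changing the basis only multiplies these generators by units. So the KN and monomial wedge spaces are isomorphic, compatibly with the wedging and contraction operators. A regularized current is determined up to a scalar by its commutators with those operators.

Hence, apart from the constants that regularization leaves free, the fermion module is the ordinary wedge representation on Laurent monomials, tensored with $R$. With the standard constants, this representation is admissible and satisfies (1) with $\kappa(x,y)=k\operatorname{tr}(\tau(x)\tau(y))$ [KR, Lecture 9].

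We define $\partial_X$ using the wedges of monomials, since these, unlike the KN sections, do not vary with the curve. In this basis the operators $x(z_i^n)$ have constant matrices, which is (2).

In the model case of [SS], $\mathfrak g=\mathfrak{gl}_n$ and $\tau$ is the standard representation. Then
$$\beta(x,y)=(k+n)\operatorname{tr}(xy)-\operatorname{tr}x\operatorname{tr}y$$
is nondegenerate, as required.

Avoiding Schur's lemma matters in this example. For $N\ge2$, the charge at $P_1$ commutes with all currents and is not a scalar, so the module is reducible.

## 5. Complements

**The theorem holds without any hypothesis on $C$.** Freeness was used only to pass from Lemma 3 to a single scalar.

Let $V_0$ be the vacuum module of level $\kappa$, induced from the trivial representation $Rv_0$ of $\mathfrak g\otimes K_0$. Since $\mathcal A^r\cap K_0=0$, fact (B) gives $K=\mathcal A^r\oplus W\oplus K_0$ with $W$ free. By the Poincaré–Birkhoff–Witt theorem,
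$$V_0/\mathfrak g^rV_0\cong\operatorname{Sym}_R(\mathfrak g\otimes W),\qquad v_0\mapsto1.$$
Apply Lemma 3 to the vector $(v,v_0)$ of $V\oplus V_0$. Its eigenvalue $\lambda(e)$ is determined by the second component, so it does not depend on $v$.

**The scalar in part 2 can be normalized to zero.** The eigenvalue $\lambda(e)$ is $R$-linear on the module $L$ of lifts of $0$. For $m\gg0$ we have $L\cap K_m\partial_z=0$, and
$$K\partial_z/(L+K_m\partial_z)=\mathbf R^1\pi_*\Theta(-mP-2P_\infty)$$
is free. So $\lambda$ extends to a linear form on $K\partial_z$ that vanishes on $K_m\partial_z$. Replacing $T$ by $T-\lambda$ changes only the normal-ordering constants. After this change, the operator $\nabla_D$ on $C$ depends only on $X$.
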